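\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short construction of Feynman integrals\\
for exponentially growing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuna, Streit and Westerkamp constructed white noise Feynman integrands for
potentials which are Laplace transforms of measures, and derived the
Schr\"odinger equation for them. We give a short proof, with time dependence
included from the start. It takes place in one Hilbert space, on which
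creation operators are bounded, and needs no characterization theorem.
\end{abstract}

\tableofcontents

\section{INTRODUCTION}

Feynman's sum over paths is not an integral with respect to a measure, and
each rigorous substitute comes with its own class of potentials. Fresnel
integrals \cite{AHK76} and Poisson processes \cite{MC80,CHRSS80} are suited to
Fourier transforms of measures. In white noise analysis the integrand is a
distribution on path space and the propagator is its expectation
\cite{HS83,FPS91}.

Kuna, Streit and Westerkamp \cite{KSW98} carried out the latter construction
for Laplace transforms of measures, such as the Morse potential or $e^{x^2}$.
Their main result (Theorems 16 and 18, and with time dependence Theorems 22
and 24) says that the perturbation series of the integrand converges in the
space of Kondratiev distributions and yields a fundamental solution of the
Schr\"odinger equation. De Faria, Oliveira and Streit \cite{FOS05} extended
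their method to include singular potentials. Without white noise, the
Schr\"odinger equation for Laplace transforms was treated by Albeverio,
Brze\'zniak and Haba \cite{ABH98} and by Harg\'e \cite{Ha13a,Ha13b}.

The existence proofs in \cite{KSW98,FOS05} rest on three theorems about
holomorphic functions on nuclear spaces. One characterizes distributions, one
handles integrals and one handles sequences, and each is fed with its own
bound. We replace all of this by the inequality $\|e^A\|\le e^{\|A\|}$. The
integrand of each term of the series is a scalar times $e^AI_0$, where $I_0$
is the free integrand and $A$ is a bounded operator on a fixed Hilbert space.
The Schr\"odinger equation then comes from integrating an identity for a free
Green function with one jump. No multiple integral is differentiated in time,
and the time-dependent case needs no second proof. We also prove the initial
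condition, which is stated without proof in \cite{KSW98}.

Several ingredients are known. The scalar identity (\ref{factor}) is a form
of \cite[Remark 19]{KSW98}; Harg\'e calls it the deformation formula and traces
it back to It\^o. Our point is to read it as an operator identity and to start
from it. Lemma \ref{LeCreation} is an elementary relative of V\aa ge's
inequality \cite[Proposition 3.3.2]{HOUZ96}, and Wick products have been used
for other Feynman integrands, see \cite{GRS13}. Writing a Dyson series as one
integral against a complex Poisson measure goes back to \cite{MC80,CHRSS80}.
That its terms are free Green functions with a shifted source is explicit in
\cite{FOS05}. The initial condition is obtained by factoring out the free
kernel, as in \cite{Ha13b}.

Sections \ref{SeWN} and \ref{SeFree} contain the definitions and two lemmas.
The theorems are proved in Section \ref{SeMain}, and Section \ref{SeMorse}
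applies them to the Morse potential.

\section{WHITE NOISE ANALYSIS}\label{SeWN}

We need only the definition of the Kondratiev spaces \cite{KLS96}. Let
$S_d\subset L^2_d\subset S_d'$ be the Schwartz triple of $\R^d$-valued
functions on $\R$, with norms
\[
|\xi|_p=|(-\partial_s^2+s^2+1)^p\xi|_0 ,
\]
where $|\cdot|_0$ is the $L^2$ norm. We use the same symbols on tensor powers
and complexifications. The pairing $\langle\cdot,\cdot\rangle$ and the products
$z\cdot w$, $z^2=z\cdot z$ on $\C^d$ are bilinear. Note that
$|\cdot|_{-1}\le|\cdot|_0$, and that $\sum_j|e_j|_{-1}^2<\infty$ for the Hermite
basis $(e_j)$ of $L^2_d$.

The test space $(S_d)^1$ consists of the functions
$\varphi(\omega)=\sum_n\langle{:}\omega^{\otimes n}{:},\varphi^{(n)}\rangle$ of
white noise $\omega\in S_d'$ for which all the norms
$(\sum_n(n!)^22^{nq}|\varphi^{(n)}|_p^2)^{1/2}$ are finite. Its dual is
$(S_d)^{-1}$. Let $\cH$ be the Hilbert space of sequences
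$\Phi=(\Phi^{(n)})_{n\ge0}$ of complex symmetric kernels with
\[
\|\Phi\|^2:=\sum_{n=0}^\infty|\Phi^{(n)}|_{-1}^2<\infty .
\]
By the Cauchy--Schwarz inequality, the pairing
$\langle\!\langle\Phi,\varphi\rangle\!\rangle
=\sum_n n!\langle\Phi^{(n)},\varphi^{(n)}\rangle$ embeds $\cH$ continuously in
$(S_d)^{-1}$ with its strong topology. On
$U:=\{\theta\in S_{d,\C}:|\theta|_1<1\}$ the $T$-transform is given by
\begin{equation}\label{T}
T\Phi(\theta)
=\langle\!\langle\Phi,e^{i\langle\cdot,\theta\rangle}\rangle\!\rangle
=e^{-\langle\theta,\theta\rangle/2}\sum_{n=0}^\infty
i^n\langle\Phi^{(n)},\theta^{\otimes n}\rangle .
\end{equation}
It determines $\Phi$. For fixed $\theta\in U$ it is a bounded linear functional
on $\cH$, again by Cauchy--Schwarz.

\begin{lemma}\label{LeCreation}
For a symmetric kernel $h$ of order $k$ with $|h|_{-1}<\infty$ there is an
operator $A(h)$ on $\cH$, linear in $h$, such that $\|A(h)\|\le|h|_{-1}$ and
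\[
T\big(e^{A(h)}\Phi\big)(\theta)
=e^{\langle h,\theta^{\otimes k}\rangle}\,T\Phi(\theta),\qquad\theta\in U .
\]
\end{lemma}

\begin{proof}
Put $(A(h)\Phi)^{(n+k)}=i^{-k}\,h\,\widehat\otimes\,\Phi^{(n)}$, and let the
kernels of order less than $k$ vanish. Symmetrization is an orthogonal
projection, so
$|h\,\widehat\otimes\,\Phi^{(n)}|_{-1}\le|h|_{-1}|\Phi^{(n)}|_{-1}$. This gives
the norm bound. By (\ref{T}), $A(h)$ multiplies the $T$-transform by
$\langle h,\theta^{\otimes k}\rangle$. Now sum the exponential series.
\end{proof}

\section{THE FREE FEYNMAN INTEGRAND}\label{SeFree}

We take Planck's constant and the mass equal to one, and write $\ell=t-t_0>0$.
Paths ending at $x$ at time $t$ are
$x(\tau)=x-\langle\omega,\one_{(\tau,t]}\rangle$. Let
\[
G(z,\ell)=(2\pi i\ell)^{-d/2}e^{iz^2/2\ell},\qquad z\in\C^d,
\]
so that $\partial_\ell G=\frac i2\triangle G$. The free integrand $I_0$ for paths
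starting from $x_0$ at time $t_0$ is defined \cite{FPS91,KSW98} by
\begin{equation}\label{TI0}
TI_0(\theta)=\exp\Big(-\frac i2\int_\R\theta^2\Big)\,
G\Big(x-x_0+\int_{t_0}^t\theta,\ \ell\Big).
\end{equation}
The right side makes sense for every complex $\theta\in L^2$.

The integrand $I_0$ belongs to $\cH$. Indeed, (\ref{TI0}) has the form
\[
c\,\exp\big(\langle h_1,\theta\rangle+\langle h_2,\theta^{\otimes2}\rangle\big)
\,T1(\theta)
\]
with $h_1\in L^2$ and $h_2$ a bounded symmetric bilinear form on $L^2$. Then
$|h_2|_{-1}^2=\sum_{j,k}|h_2(e_j,e_k)|^2|e_j|_{-1}^2|e_k|_{-1}^2$ is finite, and
$I_0=c\,e^{A(h_1)}e^{A(h_2)}1$ by Lemma \ref{LeCreation}.

For a piecewise $C^1$ function $\eta:[t_0,\infty)\to\C^d$, which may jump, put
\begin{equation}\label{K0}
K_0^{(\eta)}(x,t)=\exp\Big(ix_0\cdot\eta(t_0)-ix\cdot\eta(t)
-\frac i2\int_{t_0}^t\eta^2\Big)\,G\Big(x-x_0+\int_{t_0}^t\eta,\ \ell\Big).
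\end{equation}

\begin{lemma}\label{LeFree}
On every time interval where $\eta$ is $C^1$,
\[
\partial_tK_0^{(\eta)}
=\Big(\frac i2\triangle-ix\cdot\dot\eta(t)\Big)K_0^{(\eta)} .
\]
\end{lemma}

\begin{proof}
Write $K_0^{(\eta)}=e^{-ix\cdot\eta(t)}F$. The chain rule gives
\[
\partial_tF=\Big(\frac i2\triangle+\eta\cdot\nabla-\frac i2\eta^2\Big)F
=\frac i2(\nabla-i\eta)^2F ,
\]
and $e^{-ix\cdot\eta}(\nabla-i\eta)=\nabla e^{-ix\cdot\eta}$ as operators.
\end{proof}

\section{THE FEYNMAN INTEGRAND FOR LAPLACE TRANSFORMS OF MEASURES}
\label{SeMain}

\subsection{The interactions}

Fix $t'>t_0$ and a coupling constant $g\in\C$. For $t_0<t\le t'$ let
$Z_t=\R^d\times[t_0,t]$.

\begin{definition}\label{DeM}
A complex Borel measure $m$ on $Z_{t'}$ is \emph{admissible} if
\[
M_t(C):=\int_{Z_t}e^{C|\alpha|}\,\dd|m|(\alpha,\tau)<\infty
\qquad\text{for all }C>0,\ t_0<t\le t'.
\]
If moreover $\dd m=\rho(\alpha,\tau)\,\dd\lambda(\alpha)\,\dd\tau$ with a
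$\sigma$-finite measure $\lambda$ on $\R^d$, we say that $m$ \emph{has the
potential}
\[
V(x,\tau)=\int_{\R^d}e^{\alpha\cdot x}\rho(\alpha,\tau)\,\dd\lambda(\alpha).
\]
By Fubini's theorem $V(x,\cdot)$ is defined almost everywhere and integrable.
\end{definition}

\begin{example}\label{ExStatic}
Let $m_0$ be a complex measure on $\R^d$ with
$\int e^{C|\alpha|}\dd|m_0|<\infty$ for all $C$. Then
$\dd m=\dd m_0(\alpha)\,\dd\tau$ is admissible for every $t'$, and
$V(x)=\int e^{\alpha\cdot x}\dd m_0(\alpha)$. These are the time-independent
potentials of \cite{KSW98}.
\end{example}

We call a point $(\alpha,\tau)$ a \emph{kick}. Let
$\Gamma_t=\bigsqcup_{n\ge0}Z_t^n$ be the space of finite lists
$\gamma=((\alpha_1,\tau_1),\dots,(\alpha_n,\tau_n))$ of kicks, and put
$|\gamma|=\sum_j|\alpha_j|$. On $\Gamma=\Gamma_{t'}$ we use the complex measure
\[
\nu=\sum_{n=0}^\infty\frac{(-ig)^n}{n!}\,m^{\otimes n},
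\]
which gives mass $1$ to the empty list. Summing the exponential series,
\begin{equation}\label{moment}
\int_{\Gamma_t}e^{C|\gamma|}\,\dd|\nu|(\gamma)=e^{|g|M_t(C)}<\infty .
\end{equation}

\subsection{The integrand as a Bochner integral}

Expanding $I_0\exp(-ig\int_{t_0}^tV(x(\tau),\tau)\,\dd\tau)$ in powers of $g$
leads to the products
\[
\Phi_\gamma=I_0\cdot\prod_{j=1}^ne^{\alpha_j\cdot x(\tau_j)},
\qquad\gamma\in\Gamma_t .
\]
As in \cite{KSW98}, they are defined by their $T$-transforms
\begin{equation}\label{product}
T\Phi_\gamma(\theta)=e^{\sum_j\alpha_j\cdot x}\,TI_0(\theta+if),
\qquad f=\sum_{j=1}^n\alpha_j\one_{(\tau_j,t]} .
\end{equation}

\begin{proposition}\label{PrFactor}
For all $x\in\C^d$ and $\theta\in S_{d,\C}$, the expression (\ref{product})
factors as
\begin{equation}\label{factor}
T\Phi_\gamma(\theta)=c_\gamma\,e^{\langle h_\gamma,\theta\rangle}\,TI_0(\theta).
\end{equation}
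Here $c_\gamma\in\C$ and $h_\gamma\in L^2_d$ depend continuously on $\gamma$, do
not depend on $\theta$, and satisfy
\[
|c_\gamma|\le e^{r|\gamma|},\qquad |h_\gamma|_0\le\sqrt\ell\,|\gamma|,
\qquad\text{where } r=\max(|x|,|x_0|).
\]
\end{proposition}

\begin{proof}
Let $\bar f=\ell^{-1}\sum_j\alpha_j(t-\tau_j)$ be the mean of $f$ on $[t_0,t]$,
and let $h_\gamma=f-\bar f\,\one_{[t_0,t]}$. Then
$|h_\gamma|_0^2=|f|_0^2-\ell\bar f^{\,2}\le\ell|\gamma|^2$. Replacing $\theta$
by $\theta+if$ adds to the exponent in (\ref{TI0}) the quantity
\[
\langle f,\theta\rangle+\frac i2|f|_0^2
-\bar f\cdot\Big(x-x_0+\int_{t_0}^t\theta\Big)-\frac i2\ell\bar f^{\,2}
=\langle h_\gamma,\theta\rangle+\frac i2|h_\gamma|_0^2-\bar f\cdot(x-x_0).
\]
Hence (\ref{factor}) holds with
\[
c_\gamma=\exp\Big(\frac i2|h_\gamma|_0^2+\sum_j\alpha_j\cdot y_j\Big),
\qquad y_j=x-\frac{t-\tau_j}\ell(x-x_0).
\]
The first term contributes only a phase. Each $y_j$ lies on the segment from
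$x_0$ to $x$, so $|y_j|\le r$. Continuity is clear from the formulas.
\end{proof}

\begin{theorem}\label{ThExist}
Let $m$ be admissible, $x,x_0\in\R^d$ and $t_0<t\le t'$. Then
$\Phi_\gamma\in\cH$, the integrals in
\[
I=\sum_{n=0}^\infty\frac{(-ig)^n}{n!}\int_{Z_t^n}
I_0\cdot\prod_{j=1}^ne^{\alpha_j\cdot x(\tau_j)}\prod_{j=1}^n\dd m(\alpha_j,\tau_j)
\]
are Bochner integrals in $\cH$, and the series converges absolutely in $\cH$,
hence strongly in $(S_d)^{-1}$. The $T$-transform may be taken under the sum
and the integrals:
\begin{equation}\label{TI}
TI(\theta)=\int_{\Gamma_t}T\Phi_\gamma(\theta)\,\dd\nu(\gamma),
\qquad\theta\in U .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{factor}) and Lemma \ref{LeCreation},
\[
\Phi_\gamma=c_\gamma\,e^{A(h_\gamma)}I_0 .
\]
Thus $\gamma\mapsto\Phi_\gamma$ is a continuous map into $\cH$ with
$\|\Phi_\gamma\|\le e^{(r+\sqrt\ell)|\gamma|}\|I_0\|$, and (\ref{moment}) gives
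\begin{equation}\label{norm}
\int_{\Gamma_t}\|\Phi_\gamma\|\,\dd|\nu|
\le\|I_0\|\,e^{|g|M_t(r+\sqrt\ell)}<\infty .
\end{equation}
So the Bochner integral $\int_{\Gamma_t}\Phi_\gamma\,\dd\nu$ exists, and
splitting $\Gamma_t$ into the pieces $Z_t^n$ gives the absolutely convergent
series. Bounded linear functionals commute with Bochner integrals, which proves
(\ref{TI}).
\end{proof}

\subsection{Schr\"odinger equation}

By (\ref{factor}) and (\ref{moment}), the integral in (\ref{TI}) converges for
all $\theta\in S_{d,\C}$ and $x\in\C^d$. We use it to extend $TI(\theta)$ to
these values. The propagator of \cite{KSW98} is
\begin{equation}\label{K}
K^{(\theta)}(x,t\mid x_0,t_0)=TI(\theta)\,
\exp\Big(\frac i2\int_{[t_0,t]^c}\theta^2
+ix_0\cdot\theta(t_0)-ix\cdot\theta(t)\Big).
\end{equation}

\begin{theorem}\label{ThSG}
Let $m$ be admissible with potential $V$, and let $\theta\in S_{d,\C}$,
$x_0\in\R^d$. Then $K(x,t)=K^{(\theta)}(x,t\mid x_0,t_0)$ is entire in $x$, and
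it is continuous on $\C^d\times(t_0,t']$ together with all its
$x$-derivatives. For every $x\in\R^d$ it is locally absolutely continuous in
$t$, and
\begin{equation}\label{SG}
\Big(i\partial_t+\frac12\triangle-gV(x,t)-x\cdot\dot\theta(t)\Big)K(x,t)=0
\end{equation}
holds at every $t\in(t_0,t')$ where $V(x,\cdot)$ is continuous, and in any case
at almost every $t$. Moreover
\[
\lim_{t\searrow t_0}K(x,t)=\delta(x-x_0)\qquad\text{in }\mathcal D'(\R^d).
\]
\end{theorem}

In particular, for the potentials of Example \ref{ExStatic}, equation
(\ref{SG}) holds classically for all $x$ and all $t>t_0$.

\begin{proof}
Since $m$ has a density in time, we may ignore the lists in which two of the
times $t_0,\tau_1,\dots,\tau_n$ coincide. Put
\[
\eta_\gamma=\theta+i\sum_j\alpha_j\one_{[\tau_j,\infty)},\qquad
\psi_\gamma(x,t)=
\begin{cases}
K_0^{(\eta_\gamma)}(x,t)&\text{if all }\tau_j\le t,\\
0&\text{otherwise.}
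\end{cases}
\]
For $\gamma\in\Gamma_t$, formulas (\ref{TI0}), (\ref{K0}) and (\ref{product})
show that $\psi_\gamma$ is $T\Phi_\gamma(\theta)$ times the exponential in
(\ref{K}). Together with Proposition \ref{PrFactor} this gives
\begin{equation}\label{super}
K=\int_\Gamma\psi_\gamma\,\dd\nu(\gamma),\qquad
|\psi_\gamma|\le e^{R|\gamma|}\,|K_0^{(\theta)}|,\qquad
R=r+\sqrt{t'-t_0}\,|\theta|_0 .
\end{equation}
This bound holds for complex $x$. By Cauchy's inequalities, each
$x$-derivative of $\psi_\gamma$ is therefore $O(e^{C|\gamma|})$ on compact
subsets of $\C^d\times(t_0,t']$, for some $C$. In view of (\ref{moment}) we may
differentiate in $x$ under the integral and use Fubini's theorem below. The
asserted continuity follows by dominated convergence, because almost no list
has a kick at a prescribed time.

\smallskip
\emph{The equation.} Fix $x$ and write
$L=\frac i2\triangle-ix\cdot\dot\theta$. As a function of time, $\psi_\gamma$
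vanishes before the last kick $(\alpha_j,\tau_j)$. There it jumps to
$e^{\alpha_j\cdot x}\psi_{\gamma\setminus j}(x,\tau_j)$ by (\ref{K0}), where
$\gamma\setminus j$ is the list without that kick. Afterwards
$\dot\eta_\gamma=\dot\theta$, so $\partial_t\psi_\gamma=L\psi_\gamma$ by Lemma
\ref{LeFree}. Hence, for $t_0<s<t\le t'$,
\[
\psi_\gamma(x,t)-\psi_\gamma(x,s)=\int_s^tL\psi_\gamma(x,\tau)\,\dd\tau
+\sum_{j=1}^n\one_{(s,t]}(\tau_j)\,e^{\alpha_j\cdot x}\,
\psi_{\gamma\setminus j}(x,\tau_j).
\]
We may sum over all $j$ because $\psi_{\gamma\setminus j}(x,\tau_j)=0$ unless
the $j$th kick is the last one.

Integrate this identity with respect to $\nu$. On lists of length $n$ the $n$
summands have equal integrals, and
$n\,\frac{(-ig)^n}{n!}=-ig\,\frac{(-ig)^{n-1}}{(n-1)!}$. The sum therefore
contributes
\[
-ig\int_{\R^d\times(s,t]}e^{\alpha\cdot x}K(x,\tau)\,\dd m(\alpha,\tau)
=-ig\int_s^tV(x,\tau)K(x,\tau)\,\dd\tau ,
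\]
and we obtain
\begin{equation}\label{integrated}
K(x,t)-K(x,s)=\int_s^t\big(L-igV(x,\tau)\big)K(x,\tau)\,\dd\tau .
\end{equation}
The fundamental theorem of calculus now gives (\ref{SG}).

\smallskip
\emph{The initial condition.} Let $t\searrow t_0$. The empty list contributes
$K_0^{(\theta)}$ to $K$, so (\ref{super}) and (\ref{moment}) yield
\[
\big|K/K_0^{(\theta)}-1\big|\le e^{|g|M_t(R)}-1\longrightarrow0 .
\]
Since $\ell^{-1}\int_{t_0}^t\theta\to\theta(t_0)$, formula (\ref{K0}) gives
$K_0^{(\theta)}/G(x-x_0,\ell)\to1$. Both limits are locally uniform in
$x\in\C^d$. Thus $K=G(x-x_0,\ell)\,w_t(x)$ with entire functions $w_t$ that tend
to $1$ locally uniformly, and hence with all derivatives. For
$\varphi\in C_c^\infty(\R^d)$ the Fourier transforms $\widehat{w_t\varphi}$ then
converge to $\widehat\varphi$ in $L^1$, and
\[
\int K\varphi\,\dd x=(2\pi)^{-d}\int e^{ip\cdot x_0-i\ell p^2/2}\,
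\widehat{w_t\varphi}(p)\,\dd p\longrightarrow\varphi(x_0). \qedhere
\]
\end{proof}

\subsection{Time-dependent potentials}

Theorem \ref{ThExist} allows every admissible measure, so it contains Theorems
16 and 22 of \cite{KSW98}. Their Theorem 18 is Theorem \ref{ThSG} for Example
\ref{ExStatic}. Their Theorem 24 concerns the following two kinds of admissible
measures, both covered by Theorem \ref{ThSG}.

\begin{example}
Let $\dd m=\sum_{j=1}^k\dd m_j(\alpha)\,\rho_j(\tau)\,\dd\tau$, where the
$\rho_j$ are continuous and the Laplace transforms of the $m_j$ exist. Take
$\lambda=\sum_j|m_j|$. The potential
$\sum_j\rho_j(t)\int e^{\alpha\cdot x}\dd m_j(\alpha)$ is continuous in $t$, so
(\ref{SG}) holds everywhere.
\end{example}

\begin{example}\label{ExDensity}
Let $\dd m=\rho(\alpha,\tau)\,\dd\alpha\,\dd\tau$ with $\rho$ continuous in
$\tau$. If $e^{C|\alpha|}\sup_\tau|\rho(\alpha,\tau)|$ is integrable for every
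$C$, then $V$ is continuous by dominated convergence, and again (\ref{SG})
holds everywhere.
\end{example}

\begin{remark}
As printed, \cite[Theorem 24]{KSW98} imposes the integrability condition of
Example \ref{ExDensity} only for $C=0$. Theorem \ref{ThSG} still applies and
gives (\ref{integrated}), hence (\ref{SG}) for almost every $t$ and at every
point of continuity of $V(x,\cdot)$. One cannot assert it for every $t$ under
that hypothesis alone. For $d=1$ and $t_0<\tau_*<t'$, the density
\[
\rho(\alpha,\tau)=(1+\alpha^2)^{-1}\exp\big(-e^{\alpha^2}|\tau-\tau_*|\big)
\]
is admissible and $\sup_\tau\rho$ is integrable, but $V(x,\tau_*)=\infty$ for
all $x\ne0$.
\end{remark}

\section{AN EXAMPLE: THE MORSE POTENTIAL}\label{SeMorse}

For $d=1$ and $V(x)=e^{-2ax}-2be^{-ax}$ with real $a$ and $b$, take
$m_0=\delta_{-2a}-2b\,\delta_{-a}$ in Example \ref{ExStatic}. With
$C=\max(|x|,|x_0|)+\sqrt{t-t_0}$, the bound (\ref{norm}) gives
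\[
\|I\|\le\|I_0\|\,
\exp\Big(|g|\,(t-t_0)\big(e^{2|a|C}+2|b|e^{|a|C}\big)\Big).
\]
The power series for $I$ converges in $\cH$ for every $g\in\C$, so the
integrand is an entire $\cH$-valued function of the coupling constant. In
particular the propagator is entire in $g$, as observed in \cite{KSW98}.

\end{document}
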